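\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}
\newcommand{\Filt}{\mathcal{K}}
\newcommand{\oF}{\overline{F}}

\title{Hopf plumbing and the Heegaard Floer contact invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o that the
lowest level of the filtration induced by a fibered knot determines an
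invariant of the associated contact structure, which is zero in the
overtwisted case and non-zero in the Stein fillable case. The proof
works over $\Z$. It uses a class of Heegaard diagrams, larger than that
of Honda, Kazez and Mati\'c, in which plumbing a positive Hopf band
along an arbitrary arc is just the standard stabilization. No arc
slides or surgery exact sequences are needed.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Contact}, Ozsv\'ath and Szab\'o assigned a class
$c(\xi)\in\HFa(-Y)/(\pm1)$ to each positive, cooriented contact
structure $\xi$ on a closed, oriented three-manifold $Y$. The purpose
of this paper is to give a simpler proof that this class is well
defined and has its two basic properties. We begin with the statements,
all of which are due to them.

By Giroux's work~\cite{Giroux}, $\xi$ is supported by an open book
whose binding is a knot $K$. Together with a page $F$, this knot
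filters $\CFa(-Y)$ by subcomplexes $\Filt(-Y,K,F,m)$, $m\in\Z$
(see~\cite{Knots}, \cite{Rasmussen}).

\begin{theorem}
\label{thm:Fibered}
If $K\subset Y$ is a fibered knot whose page $F$ has genus $g$, then
$H_*(\Filt(-Y,K,F,-g))$ is infinite cyclic.
\end{theorem}

\begin{defn}
The class $c(K)\in\HFa(-Y)/(\pm1)$ is the image of a generator of this
group under the map induced by inclusion.
\end{defn}

\begin{theorem}
\label{thm:Invariance}
If two fibered knots $K_1,K_2\subset Y$ support isotopic contact
structures, then $c(K_1)=c(K_2)$.
\end{theorem}

The common value is $c(\xi)$.

\begin{theorem}
\label{thm:Overtwisted}
If $\xi$ is overtwisted, then $c(\xi)=0$.
\end{theorem}

\begin{theorem}
\label{thm:Stein}
If $\xi$ is Stein fillable, then $c(\xi)\neq0$.
\end{theorem}

The central result is Theorem~\ref{thm:Invariance}, and by Giroux's
theorem it amounts to invariance under plumbing positive Hopf bands.
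Our approach is as follows. View the page as a neighborhood of a wedge
of loops $\ell_1,\dots,\ell_n$ in a Heegaard surface. In the diagrams
of Honda, Kazez and Mati\'c~\cite{HKM}, the loop $\ell_i$ meets the
attaching circles in just one point $x_i\in\alpha_i\cap\beta_i$, and
$(x_1,\dots,x_n)$ is a cycle. We allow $\ell_i$ also to cross
$\alpha_j$ and $\beta_j$, in any way at all, when $j<i$. The arguments
with domains are no harder, since they can be made one index at a time.
But now the last loop is unconstrained by the earlier circles. To plumb
a Hopf band along an arbitrary arc, we draw one more loop and stabilize
the diagram next to the basepoint, and this changes neither the chain
complex nor the cycle.

\subsection{Remarks}

From contact geometry we quote the same results of Giroux and
Eliashberg as~\cite{Contact} does. From Floer theory we quote the
construction, invariance and elementary symmetries of $\HFa$ and of the
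knot filtration. These inputs are stated in Section~\ref{sec:Prelim}.
No result about the Floer homology of fibered knots or about contact
classes is assumed. The only holomorphic curves we count are
represented by disjoint embedded triangles or by one embedded bigon.

\subsection{Relationship with earlier proofs}

The proof of Theorem~\ref{thm:Invariance} in~\cite{Contact} passes
through zero-surgery on $K$. It uses the surgery exact sequence, the
adjunction inequality, the composition law for cobordisms, and the
K\"unneth formula for knots.

The simplest earlier proof that we know starts from the cycle
of~\cite{HKM}, which depends on a basis of arcs in the page. One checks
invariance under isotopies, proves that any two bases are related by
arc slides, and follows the cycle through the two handleslides that
make up each arc slide~\cite{HKM}. For each plumbing one then passes to
a basis adapted to the plumbing arc~\cite{HKMSutured}, \cite{LOSS}.
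Finally the class has to be identified with $c(K)$. In~\cite{HKM} this
is done by a model calculation and naturality under Legendrian surgery.
It also follows from a theorem of Baldwin and Vela-Vick~\cite{BVV},
whose proof uses a refinement of the arc slide lemma.

Here we never need moves connecting two bases. A single local
calculation (Lemma~\ref{lemma:Boxes}) handles all changes of attaching
circles at once, isotopies included, and it gives
Theorem~\ref{thm:Stein} as well. The identification with $c(K)$ is made
by looking at the highest point of a domain
(Proposition~\ref{prop:Compare}). This last argument, the enlarged
class of diagrams, and the resulting proofs of
Propositions~\ref{prop:Independent} and~\ref{prop:Plumbing} are, as far
as we know, new.

Several other ingredients are borrowed. The cycle, the use of the
basepoint to exclude disks and triangles, and the genus one diagrams
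for the Hopf bands come from~\cite{HKM}. Lemma~\ref{lemma:Boxes}
extends the triangle counts of~\cite{HKM} and~\cite{Baldwin}, and the
monoid argument for Theorem~\ref{thm:Stein} is
Baldwin's~\cite{Baldwin}. The grading formula in
Lemma~\ref{lemma:Split}, and up to finger moves the diagram in
Proposition~\ref{prop:Compare}, appear in~\cite{BVV}, where the formula
is deduced using Theorem~\ref{thm:Fibered}. Our proof of
Theorem~\ref{thm:Fibered} is a genus $2g$ version of the argument with
dual arcs in~\cite{Contact}, with admissibility obtained by finger
moves in the manner of~\cite{Juhasz}. It is well known that Hopf
plumbing stabilizes the Heegaard splitting of an open book.

\section{Preliminaries}
\label{sec:Prelim}

\subsection{Open books and Hopf bands}
\label{subsec:OpenBooks}

Two pages $F$ and $\oF$ of an open book form a Heegaard surface
$\Sigma=F\cup\oF$. Each of its sides is a \emph{product over $F$}, that
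is, a copy of $F\times[0,1]$ with $F=F\times\{0\}$ and with the
intervals over $\partial F$ collapsed. Conversely, if both sides of a
Heegaard surface are products over a subsurface $F$, then $F$ and its
closed complement $\oF$ are pages of an open book. We orient $\Sigma$
compatibly with $F$, and name its sides $U_\alpha$ and $U_\beta$ so
that $\Sigma=\partial U_\alpha$ in $-Y$. Thus our Heegaard diagrams
represent $-Y$.

A \emph{basis} of $F$ is a set of disjoint, properly embedded arcs
which cut $F$ into a disk. In either handlebody, the arcs $a_i$ of a
basis sweep out disks $a_i\times[0,1]$. Their boundaries form a system
of attaching circles, which meets $\oF$ in a basis of $\oF$.

A \emph{positive} (resp.\ \emph{negative}) \emph{Hopf band} is an
unknotted annulus in $Y$ which gives its core the framing $-1$
(resp.\ $+1$). Let $c\subset F$ be a properly embedded arc with
rectangular neighborhood $N$. The copy of $N$ in a nearby page is a
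band attached to $\partial F$. To \emph{plumb} a Hopf band along $c$,
add this band to $F$ after giving it a full twist, so that it forms a
Hopf band with $N$. The result is again a page. Its monodromy is the
old one composed with a Dehn twist about the core of the Hopf band,
right-handed if the band is positive. Plumbing along an arc that joins
two different boundary components merges them, so the binding can
always be made connected by positive plumbings.

\subsection{The theorems of Giroux and Eliashberg}

We use the following three facts.
\begin{itemize}
\item[(C-1)] Every contact structure is supported by an open book. Two
open books in $Y$ support isotopic contact structures if and only if
their pages become isotopic after finitely many positive plumbings
(\cite{Giroux}; see~\cite{BHH}, \cite{LV} for detailed proofs).
\item[(C-2)] A Stein fillable contact structure is supported by an open
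book whose monodromy is a product of right-handed Dehn twists
(\cite{Giroux}; see also~\cite{LP}, \cite{AO}).
\item[(C-3)] An overtwisted contact structure is supported by an open
book obtained from another one by a negative plumbing.
\end{itemize}
The last is a standard consequence of Eliashberg's theorem that each
homotopy class of plane fields contains a unique overtwisted structure
up to isotopy~\cite{Eliashberg}. Indeed, the negative Hopf band
supports an overtwisted structure $\xi_-$ on $S^3$, and summing with
$\xi_-$ permutes the homotopy classes of plane fields on $Y$. So an
overtwisted $\xi$ is homotopic, and hence isotopic, to some
$\xi'\#\xi_-$. A page for this sum is obtained from a page for $\xi'$
by a negative plumbing along a boundary-parallel arc~\cite{Torisu}.

\subsection{Domains and triangles}

We write $\CFa(\alphas,\betas)$ for the complex of a pointed diagram
$(\Sigma,\alphas,\betas,w)$, with integer coefficients and the standard
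orientation system~\cite{HolDisk}, \cite{HolDiskTwo}. In genus zero it
is $\Z$. Curves are always taken in general position. Counting
holomorphic triangles gives chain maps
$$f\colon\CFa(\alphas,\betas)\otimes\CFa(\betas,\gammas)
\longrightarrow\CFa(\alphas,\gammas).$$
Call a domain \emph{allowed} if its multiplicities are non-negative and
its multiplicity at $w$ is zero. Only allowed domains contribute to
$\partial$ and to $f$. A diagram or triple diagram is \emph{admissible}
if zero is its only allowed periodic domain.

At a point $p\in\alphas\cap\betas$, call a quadrant \emph{initial} if
it is swept out by turning counterclockwise from $\alphas$ to $\betas$.
Let $\delta_p(D)$ be the sum of the multiplicities of $D$ in the two
initial quadrants, minus the sum in the other two. If $D$ is the domain
of a Whitney disk from $\x$ to $\y$, then
\begin{equation}
\label{eq:Corner}
\delta_p(D)=[\,p\in\x\,]-[\,p\in\y\,],
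\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. For a
triangle, the same rule applies to each of the three ordered pairs of
systems occurring in $f$: a coordinate of an input counts $+1$, and a
coordinate of the output counts $-1$. The coefficient of $\partial D$
along an attaching circle can change only at a coordinate of one of the
generators involved. For a periodic domain it never changes, and
$\delta_p=0$.

We need the following standard facts.
\begin{itemize}
\item[(F-1)] The homologies of the admissible diagrams embedded in a
pointed three-manifold are canonically isomorphic, up to sign. If
$\betas$ and $\gammas$ determine the same handlebody and
$(\alphas,\betas,\gammas)$ is admissible, the isomorphism is induced by
$f(\,\cdot\otimes\theta)$, where $\theta\in\CFa(\betas,\gammas)$ is a
cycle representing the generator of top degree. Changes of $\alphas$
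are given likewise by $f(\theta\otimes\cdot\,)$. (See~\cite{HolDisk},
\cite[Section~9]{JTZ}, and~\cite{Gartner} for integer coefficients.)
\item[(F-2)] For a connected sum of diagrams, formed in the regions of
their basepoints, $\CFa$ is the tensor product of the two complexes.
When the second summand is the genus one diagram of $S^3$ with a single
crossing $x_0$, the map $\y\mapsto\y\times x_0$ induces the canonical
isomorphism (\cite[Section~10]{HolDisk},
\cite[Section~6]{HolDiskTwo}).
\item[(F-3)] In genus $n$, a class of triangles whose domain consists
of $n$ disjoint triangular regions contributes $\pm1$ to $f$. Also,
$\HFa(\#^n(S^2\times S^1))\cong\Z^{2^n}$ (\cite[Section~9]{HolDisk}).
\item[(F-4)] Modulo two, $\CFa(\betas,\alphas)$ is the dual complex of
$\CFa(\alphas,\betas)$ (\cite[Section~2]{HolDiskTwo}).
\end{itemize}

\subsection{The knot filtration}

A second basepoint $z$ determines a knot $K$, which runs from $w$ to
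$z$ just inside $U_\alpha$ along an arc missing $\alphas$, and returns
just inside $U_\beta$ along an arc missing $\betas$. A Seifert surface
$F$ gives each generator an Alexander grading $A(\x)\in\Z$, and
$\Filt(-Y,K,F,m)$ is spanned by the generators with $A\leq m$. For two
diagrams of the same pointed knot, the isomorphism of~(F-1) is induced
by a filtered homotopy equivalence (\cite{Knots}; see
also~\cite[Section~2]{HT}). The grading has the following properties
\cite[Sections~2 and~3]{Knots}.
\begin{itemize}
\item[(K-1)] Let $\epsilon$ be a one-cycle made of paths from $\x$ to
$\y$ in $\alphas$ and from $\y$ to $\x$ in $\betas$. Then $A(\x)-A(\y)$
is the intersection number of $\epsilon$ with $F$. Explicitly, if $F$
meets $\Sigma$ transversally in one arc, oriented from $w$ to $z$, it
is the algebraic number of times $\epsilon$ crosses this arc from left
to right. (When $\epsilon=\partial D$, this is $n_z(D)-n_w(D)$.)
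\item[(K-2)] The homology of the associated graded complex has the same
rank in gradings $m$ and $-m$.
\end{itemize}

\subsection{Remarks on conventions}

Some authors orient the knot of a doubly pointed diagram the other way.
This amounts to reversing $K$ and $F$, and hence the coorientation of
$\xi$, so the four theorems are equivalent in the two conventions.

The group $\HFa(-Y)$ depends on a basepoint, and pushing the basepoint
along a path gives an isomorphism which depends only on the homotopy
class of the path~\cite{JTZ}, \cite{Gartner}. The class $c(K)$ is
defined using a basepoint on $K$. We will see in
Proposition~\ref{prop:Compare} that all loops fix it (as was shown
modulo two in~\cite{HT}). So Theorem~\ref{thm:Invariance} holds
whichever path is used to compare the two classes.

\section{Invariants of fibered knots}
\label{sec:Fibered}

Let $K$ be a fibered knot of genus $g$, and let $\Sigma=F\cup\oF$ be as
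in Subsection~\ref{subsec:OpenBooks}. Choose points $w,z\in K$. They
divide $K=\partial F$ into an arc $I_\alpha$ running from $z$ to $w$
and an arc $I_\beta$ running from $w$ to $z$. Choose a basis $\{a_i\}$
of $F$ with endpoints in $I_\alpha$ and a basis $\{b_i\}$ with
endpoints in $I_\beta$. Let $\alphas$ and $\betas$ be the attaching
circles which they determine for $U_\alpha$ and $U_\beta$ respectively.

We modify $\alphas$ in the interior of $\oF$. Fix a small half-disk
$N\subset\oF$ centered at $w$ and missing all the circles. Since
$\alphas$ cuts $\oF$ into a disk, there are $4g$ disjoint paths in
$\oF$, one starting from each side of each $\alpha_i$, which end in $N$
and are otherwise disjoint from $\alphas$. Push a finger of $\alphas$
along each path, until its tip has just entered $N$. We call the result
a \emph{split diagram}. Since $I_\beta$ misses $\alphas$ and $I_\alpha$
misses $\betas$, it is a doubly pointed diagram for $K\subset-Y$.

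\begin{lemma}
\label{lemma:Split}
A split diagram has the following properties.
\begin{enumerate}
\item An allowed domain which is periodic, or which connects two
generators contained in $F$, vanishes on $\oF$. In particular, the
diagram is admissible.
\item Each generator satisfies $A(\x)=g-\#(\x\cap F)$. Hence
$\Filt(-Y,K,F,-g)$ is spanned by the generators contained in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The boundary of such a domain $D$ has a constant coefficient $m_i$
along the arc $\alpha_i\cap\oF$. As $D$ vanishes at $w$, its
multiplicities inside the two fingertips of $\alpha_i$ are $m_i$ and
$-m_i$. So $m_i=0$. It follows that $D$ is constant on the connected
set $\oF-\betas$, and hence zero there. Every attaching circle passes
through $\oF$, so if $D$ is periodic then $\partial D=0$ and $D=0$.

(2) Push $I_\alpha$ into $U_\beta$, and push the part of $F$ outside a
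collar of $I_\alpha$ into $U_\alpha$. The resulting Seifert surface
meets $\Sigma$ in a single arc parallel to $I_\alpha$. Traversed from
$w$ to $z$, the arc $I_\alpha$ has $F$ on its right. By~(K-1),
$A(\x)-A(\y)$ is therefore the net number of times that paths in
$\alphas$ from $\x$ to $\y$ enter $F$, which is
$\#(\y\cap F)-\#(\x\cap F)$. Thus $A(\x)=C-\#(\x\cap F)$ for a constant
$C$, and all gradings lie in $[C-2g,C]$.

Modulo two, the number of generators contained in $F$ is the
determinant of the matrix $(\#(a_i\cap b_j))$. Closing up the $a_i$
along $I_\alpha$ and the $b_j$ along $I_\beta$ gives two bases of
$H_1(F;\Z/2\Z)$, and this matrix records their intersection numbers.
The intersection form is non-degenerate because $\partial F$ is
connected, so the number of generators in $F$ is odd. The same applies
to $\oF$. Hence the associated graded homology has non-zero rank in
both of the gradings $C-2g$ and $C$, and (K-2) gives $C=g$.
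\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Fibered}.}
Write $F$ as a disk with $2g$ bands attached, and let $I_\beta$ be a
short arc of $\partial F$ in the boundary of the disk. Let the $a_i$ be
the cocores of the bands. Let the $b_i$ be their cores, extended
disjointly across the disk so as to end on $I_\beta$. Then $a_i$ meets
$b_i$ once and misses the other $b_j$. In particular the $b_i$ are
independent in $H_1(F,\partial F)$, so they form a basis. The
corresponding split diagram has exactly one generator contained in $F$,
and the theorem follows from Lemma~\ref{lemma:Split}.
\qed

\section{Invariants of contact structures}
\label{sec:Contact}

We define a class in $\HFa(-Y)$ from a wedge of loops in a Heegaard
surface, determine its behavior under plumbing, and identify it with
$c(K)$. Theorem~\ref{thm:Invariance} follows from these three steps.

\subsection{Triangular systems}

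Let $\Sigma$ be a closed, oriented surface of genus $n$ with a
basepoint $w$. A \emph{rose} $G\subset\Sigma$ is an ordered collection
of simple loops $\ell_1,\dots,\ell_n$ based at $w$ and otherwise
disjoint. As part of the data we fix disjoint \emph{boxes}
$B_1,\dots,B_n\subset\Sigma-w$. These are small rectangles, oriented
like $\Sigma$, such that $G\cap B_i$ is an arc of $\ell_i$ forming the
horizontal midline of $B_i$.

\begin{defn}
A system of attaching circles $\alphas=(\alpha_1,\dots,\alpha_n)$ is
\emph{triangular} if, for each $i$,
\begin{enumerate}
\item $\alphas\cap B_i$ is a straight segment of $\alpha_i$, joining
interior points of the bottom and top sides of $B_i$, and
\item $\ell_i-B_i$ is disjoint from $\alpha_j$ for all $j\geq i$.
\end{enumerate}
For triangular systems, we write $\alphas\prec\betas$ if, in each box,
$\alpha_i$ is to the right of $\beta_i$ at the bottom and to its left
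at the top. The crossings in the boxes then form a generator
$\x_{\alpha\beta}$ of $\CFa(\alphas,\betas)$.
\end{defn}

At each coordinate of $\x_{\alpha\beta}$, the initial quadrants are the
left and right ones. The relation $\prec$ is transitive. The segments
of a triangular system can be moved to any other positions by an
isotopy through triangular systems, supported near the boxes.

\begin{example}
\label{ex:Trivial}
Given a triangular $\betas$, prescribe segments for a system
$\alphas\prec\betas$. Complete the $i$th segment to a circle $\alpha_i$
which runs alongside $\beta_i$ and crosses it just once more. Then
$\alphas$ is triangular, and $(\alphas,\betas)$ is the usual admissible
diagram for $\#^n(S^2\times S^1)$ with $2^n$ generators. By~(F-3) its
differential vanishes, so $[\x_{\alpha\beta}]$ is part of a basis of
the homology. In the same way, we could start with $\alphas$ and
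construct $\betas$.
\end{example}

We write $\langle\theta,\y\rangle$ for the coefficient of an
intersection point $\y$ in a chain $\theta$.

\begin{lemma}
\label{lemma:Boxes}
Let $\alphas$, $\betas$ and $\gammas$ be any triangular systems.
\begin{enumerate}
\item If $\alphas\prec\betas$, then $(\alphas,\betas)$ is admissible
and $\x_{\alpha\beta}$ is a cycle.
\item If $\alphas\prec\gammas\prec\betas$, then
$(\alphas,\betas,\gammas)$ is admissible, and
\begin{align}
f(\x_{\alpha\beta}\otimes\theta)
&=\pm\langle\theta,\x_{\gamma\beta}\rangle\,\x_{\alpha\gamma}
&&\text{for }\theta\in\CFa(\betas,\gammas),\label{eq:Right}\\
f(\theta\otimes\x_{\alpha\beta})
&=\pm\langle\theta,\x_{\alpha\gamma}\rangle\,\x_{\gamma\beta}
&&\text{for }\theta\in\CFa(\gammas,\alphas).\label{eq:Left}
\end{align}
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[font=\small]
\draw[gray] (-2.3,-1.4) rectangle (2.3,1.4);
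\fill[gray!25] (0,0)--(0.75,0.553)--(0.75,-0.553)--cycle;
\draw[thick] (1.9,-1.4)--(-1.9,1.4) node[above]{$\alpha_i$};
\draw[thick,dashed] (-1.9,-1.4)--(1.9,1.4) node[above]{$\beta_i$};
\draw[thick,dotted] (0.75,-1.4)--(0.75,1.4) node[above]{$\gamma_i$};
\node at (0.52,0) {$t$};
\node at (-0.1,0.85) {$u_1$}; \node at (1.1,1.17) {$u_2$};
\node at (-0.1,-0.85) {$v_1$}; \node at (1.1,-1.17) {$v_2$};
\node at (-1.6,0) {$0$}; \node at (1.7,0) {$0$};
\begin{scope}[xshift=6.3cm,yshift=-1.4cm,x=1.5cm,y=2.8cm]
\draw[gray] (-2,0) rectangle (2,1);
\foreach \p in {-0.75,-0.25,0.25,0.75}{
  \draw[thick] (\p,0)--({\p-1},1);
  \draw[thick,dashed] (\p,0)--({\p+1},1);
  \fill (\p,0) circle (2pt);}
\node[above] at (-2,1) {$w'$}; \node[above] at (2,1) {$w'$};
\node[above] at (0,1) {$z$};
\node[above] at (-1,1) {$I_\alpha$}; \node[above] at (1,1) {$I_\beta$};
\node[left] at (-2,0.5) {$r$}; \node[right] at (2,0.5) {$r$};
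\node[below] at (0,0) {$G$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:Boxes}
{\bf A box, and the page cut open.} On the left are the multiplicities
in the proof of Lemma~\ref{lemma:Boxes}. On the right is the rectangle
$Q$ of Proposition~\ref{prop:Compare} for $g=1$; the dots are
identified in pairs to give $\x_{\alpha\beta}$.}
\end{figure}

\begin{proof}
Let $D$ be an allowed domain which is periodic, or belongs to a disk
starting at $\x_{\alpha\beta}$, or belongs to a triangle with
$\x_{\alpha\beta}$ as an input. We show by induction on $i$ that
$\partial D$ vanishes along the circles of index $i$ outside $B_i$, and
we determine $D$ in $B_i$ along the way. The two arcs of $\ell_i-B_i$
lead from $w$ to the left and right sides of $B_i$. They meet only
circles of smaller index, and only outside the boxes. By the inductive
hypothesis, $D$ has multiplicity zero along both of these sides.

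In case~(1), the initial quadrants at the crossing $p\in B_i$ thus have
multiplicity zero, while $\delta_p(D)\geq0$ by~\eqref{eq:Corner}. So
$D$ vanishes on $B_i$ and $\delta_p(D)=0$. For a disk, this means that
$p$ is also a coordinate of the terminal generator.

In case~(2), rotate the box by $\pi$ if necessary, so that $\gamma_i$
passes to the right of the crossing of $\alpha_i$ and $\beta_i$. Label
the multiplicities as in Figure~\ref{fig:Boxes}. The corner conditions
at the three crossings read
$$t-u_1-v_1=k,\qquad t+u_2-u_1=e,\qquad t+v_2-v_1=e'.$$
For a periodic domain, $k=e=e'=0$. For a triangle contributing to
either~\eqref{eq:Right} or~\eqref{eq:Left}, we have $k=1$, and
$e,e'\in\{0,1\}$ record whether the two crossings on $\gamma_i$ are
coordinates of the other two generators. Eliminating $t$ gives
$$e=k+v_1+u_2,\qquad e'=k+u_1+v_2.$$
Hence $u_1=u_2=v_1=v_2=0$ and $t=e=e'=k$.

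In each case, any coordinates of the generators on the circles of index
$i$ lie inside $B_i$, and $D$ vanishes near $\partial B_i$. So the
coefficient of $\partial D$ along the rest of each of these circles is
constant and equal to zero. This completes the induction.

It follows that $D$ vanishes outside the boxes. Thus $D=0$ for a
periodic domain or a disk, which proves admissibility and
$\partial\x_{\alpha\beta}=0$. For a triangle, $D$ is the union of the
$n$ small triangles in the boxes, whose corners are
$\x_{\alpha\beta}$, $\x_{\gamma\beta}$ and $\x_{\alpha\gamma}$. The
formulas follow from~(F-3).
\end{proof}

A \emph{marked splitting} of $-Y$ is a Heegaard surface $\Sigma$ with a
rose $G$, such that $U_\alpha$ and $U_\beta$ both admit triangular
systems of attaching circles. Choose such systems with
$\alphas\prec\betas$, and put
$$c(\Sigma,G)=[\x_{\alpha\beta}]\in\HFa(-Y)/(\pm1).$$

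\begin{prop}
\label{prop:Independent}
The class $c(\Sigma,G)$ does not depend on $\alphas$ and $\betas$.
\end{prop}

\begin{proof}
Suppose that $\alphas\prec\gammas\prec\betas$, and that $\gammas$ and
$\betas$ determine the same handlebody. Let
$\theta\in\CFa(\betas,\gammas)$ be as in~(F-1). By~\eqref{eq:Right},
the canonical isomorphism sends $[\x_{\alpha\beta}]$ to
$\pm\lambda[\x_{\alpha\gamma}]$, where
$\lambda=\langle\theta,\x_{\gamma\beta}\rangle$. This holds, with the
same $\lambda$, for every triangular $\alphas\prec\gammas$, whatever
handlebody it determines. For the system $\alphas$ of
Example~\ref{ex:Trivial}, the class $[\x_{\alpha\beta}]$ is part of a
basis, and so is its image. Therefore $\lambda=\pm1$. In the same way,
\eqref{eq:Left} shows that $[\x_{\alpha\beta}]$ corresponds to
$\pm[\x_{\gamma\beta}]$ when $\gammas$ and $\alphas$ determine the same
handlebody.

Now consider two choices $\alphas^1\prec\betas^1$ and
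$\alphas^2\prec\betas^2$. By tilting segments toward the diagonals of
the boxes, we find systems $\alphas$ for $U_\alpha$ and $\betas$ for
$U_\beta$ with $\alphas\prec\alphas^j\prec\betas^j\prec\betas$ for
$j=1,2$. By the previous paragraph, $[\x_{\alpha\beta}]$ corresponds to
$\pm[\x_{\alpha\beta^j}]$, and this corresponds to
$\pm[\x_{\alpha^j\beta^j}]$.
\end{proof}

The \emph{page} of a marked splitting is a regular neighborhood $F$ of
$G$ in $\Sigma$. The name is justified by the following lemma, an
instance of Gabai's product decompositions~\cite{Gabai}.

\begin{lemma}
\label{lemma:Page}
Both sides of a marked splitting are products over its page.
Conversely, every page of an open book is the page of a marked
splitting.
\end{lemma}

\begin{proof}
Let $\alphas$ be a triangular system for a handlebody $U$. We use
induction on the genus $n$, the case of a disk in the boundary of a
ball being clear. The circle $\alpha_n$ meets $G$ only once, so we may
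assume that it meets $F$ in a cocore $a$ of the last band. Cut $U$
along a disk bounded by $\alpha_n$. This turns $F$ into a regular
neighborhood $F_0$ of $\ell_1\cup\dots\cup\ell_{n-1}$, a rose for which
$(\alpha_1,\dots,\alpha_{n-1})$ is triangular. So the cut handlebody is
a product over $F_0$. Each of the two copies of the disk meets $F_0$ in
just a copy of $a$, so after an isotopy it has the form $a\times[0,1]$.
Regluing shows that $U$ is a product over $F$.

For the converse, take $\Sigma=F\cup\oF$ and a rose of which $F$ is a
regular neighborhood. The cocores of the bands form a basis, and the
attaching circles they determine on either side are triangular.
\end{proof}

\subsection{Plumbing}

\begin{prop}
\label{prop:Plumbing}
Let $(\Sigma,G)$ be a marked splitting with page $F$, and let $F'$ be
obtained from $F$ by plumbing a Hopf band along any arc. Then there is
a marked splitting $(\Sigma',G')$ with page isotopic to $F'$, such that
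$$c(\Sigma',G')=
\begin{cases}
c(\Sigma,G)&\text{if the Hopf band is positive,}\\
0&\text{if it is negative.}
\end{cases}$$
\end{prop}

\begin{proof}
Apart from its twist, the new band lies in a page near $F$. Move it
through the pages until it lies in $\oF\subset\Sigma$, and slide its
feet along $\partial F$ until they are next to $w$. Its core then
extends to a simple loop $\ell\subset\Sigma$ which meets $G$ only at
$w$ and misses the boxes. Thus $F'$ is isotopic to a regular
neighborhood of $G\cup\ell$ in $\Sigma$, with a full twist inserted in
the band along $\ell$.

We produce the twist by a stabilization. Let $T=\R^2/\Z^2$ be the genus
one Heegaard surface of $S^3$, with $\alpha_{n+1}$ and $\beta_{n+1}$
the horizontal and vertical circles through the origin $x_0$. Let
$m_\pm\subset T$ be the circle of slope $\pm1$ through $x_0$. It is the
$(1,\pm1)$ torus knot, so it is unknotted and $T$ gives it the framing
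$\pm1$. When $S^3$ is summed with $-Y$, this framing is $\mp1$ as
measured in $Y$. Hence a neighborhood of $m_+$ in $T$ is a positive
Hopf band in $Y$, and a neighborhood of $m_-$ is a negative one.

Choose triangular systems $\alphas\prec\betas$ for $(\Sigma,G)$, and a
point of $\ell-w$ in the region of $w$. In a small ball about this
point, form the connected sum
$$(\Sigma',\ell_{n+1})=(\Sigma,\ell)\,\#\,(T,m_\pm),$$
using a point of $m_\pm$ away from $x_0$. For the appropriate sign, a
regular neighborhood of $G'=G\cup\ell_{n+1}$ in $\Sigma'$ is isotopic
to $F'$. Put the new box at $x_0$. The new circles miss
$\ell_1,\dots,\ell_n$ and meet $\ell_{n+1}$ only at $x_0$, and
$\ell_{n+1}$ is permitted to cross the old circles. So
$\alphas'=\alphas\cup\alpha_{n+1}$ and $\betas'=\betas\cup\beta_{n+1}$
are triangular.

The circle $m_+$ passes through the initial quadrants at $x_0$. In the
positive case, then, $\alphas'\prec\betas'$ and
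$\x_{\alpha'\beta'}=\x_{\alpha\beta}\times x_0$. The claim follows
from~(F-2).

In the negative case, the segments in the new box cross the wrong way.
Rotate a short piece of $\beta_{n+1}$ about $x_0$ past $\alpha_{n+1}$,
keeping it transverse to $m_-$, and shrink the box. Now
$\alphas'\prec\betas'$, at the cost of two new crossings $y$ and $y'$,
one on each side of $m_-$. The only regions of $T$ not containing the
connected sum point are two bigons, from $y$ to $x_0$ and from $y'$ to
$x_0$. Hence $\partial y=\pm x_0$, and by~(F-2) the cycle
$\x_{\alpha\beta}\times x_0$ is a boundary.
\end{proof}

\subsection{Comparison with the knot filtration}

\begin{prop}
\label{prop:Compare}
If the page $F$ of a marked splitting $(\Sigma,G)$ has connected
boundary $K$, then $c(\Sigma,G)=c(K)$. Here the two basepoints may be
joined by any path in $Y$.
\end{prop}

\begin{proof}
If $F$ is a disk, both classes generate $\HFa(S^3)$, so assume that its
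genus $g$ is positive. Take $F$ to contain the boxes in its interior.
Choose a \emph{ray}, by which we mean an arc $r\subset F$ from $w$ to a
point $w'\in K$, meeting $G$ only at $w$. Cutting $F$ along $G\cup r$
gives a rectangle, which we identify with
$$Q=[-2,2]\times[0,1],$$
preserving orientation. The top side is $K$, the vertical sides are
copies of $r$, and the bottom side runs twice along each loop of $G$.
Each box is cut into two halves. We choose the identification so that
it takes these halves linearly to $4g$ rectangles
$[p-2\varepsilon,p+2\varepsilon]\times[0,\varepsilon]$ with $|p|<1$.

From each of the points $(p,0)$, draw straight segments to $(p-1,1)$
and to $(p+1,1)$, as in Figure~\ref{fig:Boxes}. In $F$, the segments
leaning left join in pairs to form a basis $\{a_i\}$ of cocores, and
those leaning right form another such basis $\{b_i\}$. The endpoints of
the two bases are separated by $w'$ and $z=(0,1)$. In view of
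Lemma~\ref{lemma:Page}, these bases determine a split diagram
$(\Sigma,\alphas,\betas,w',z)$ for $K$. Its circles meet $G$ only at
the centers of the boxes, so they are triangular, and
$\alphas\prec\betas$. They also miss $r$, so $w$ and $w'$ lie in the
same region. By Proposition~\ref{prop:Independent}, the cycle
$\x=\x_{\alpha\beta}$ represents $c(\Sigma,G)$. By
Lemma~\ref{lemma:Split}, it lies in $\Filt=\Filt(-Y,K,F,-g)$.

We claim that $\x$ does not occur in $\partial\y$ for any generator
$\y$ of $\Filt$. Otherwise there is a non-zero allowed domain $D$ from
$\y$ to $\x$. By Lemma~\ref{lemma:Split}, $D$ vanishes on $\oF$, and
hence near the top side of $Q$. It also vanishes near the vertical
sides. So a highest point $q$ of its support lies in the interior of
$Q$. As no segment is horizontal, $q$ must be a crossing at which only
the lower quadrant has non-zero multiplicity. This quadrant is not
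initial, so $\delta_q(D)<0$, and \eqref{eq:Corner} shows that $q$ is a
coordinate of $\x$. But all coordinates of $\x$ lie on the bottom side
of $Q$. This proves the claim.

Thus $\Z\x$ is a direct summand of the chain complex $\Filt$. Since
$H_*(\Filt)\cong\Z$ by Theorem~\ref{thm:Fibered}, the class of $\x$
generates it. So $c(\Sigma,G)=c(K)$ when the basepoint is moved
along~$r$.

This holds for every ray, and moving the basepoint along $K$ preserves
$c(K)$, since it can be done by an isotopy preserving $K$ and $F$. Each
$\ell_i$ is homotopic to a loop which goes out along a ray, follows
$K$, and returns along another ray. Hence $c(\Sigma,G)$ is fixed by the
loops $\ell_i$. By Lemma~\ref{lemma:Page} these generate
$\pi_1(Y,w)$, so the choice of path is immaterial.
\end{proof}

In particular, isotopic fibered knots have the same class.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:Invariance}.}
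By~(C-1), positive plumbings turn the pages of $K_1$ and $K_2$ into
surfaces isotopic to a single page $F'$. After further positive
plumbings, we may assume that $K'=\partial F'$ is connected. For
$j=1,2$, realize the page of $K_j$ by a marked splitting, using
Lemma~\ref{lemma:Page}, and apply Proposition~\ref{prop:Plumbing} once
for each plumbing. We arrive at a marked splitting with the same class,
whose page is isotopic to $F'$. Proposition~\ref{prop:Compare}, applied
to the first and last splittings, gives $c(K_j)=c(K')$.
\qed

\section{Vanishing and non-vanishing}

\noindent{\bf Proof of Theorem~\ref{thm:Overtwisted}.}
By~(C-3) and~(C-1), $\xi$ is supported by a page with connected
boundary $K$ which is obtained from another page by one negative
plumbing followed by some positive ones. By
Proposition~\ref{prop:Plumbing}, it is isotopic to the page of a marked
splitting whose class is zero. Proposition~\ref{prop:Compare} gives
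$c(K)=0$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:Stein}.}
By~(C-2) and positive plumbing, $\xi$ is supported by an open book
whose page $F$ has connected boundary and whose monodromy is a product
of right-handed Dehn twists. We may take these to be about
non-separating curves, since the chain
relation~\cite[Section~4.4]{FM} writes a right-handed twist about a
separating curve as a product of such twists. Call a mapping class of
$F$ \emph{good} if the class $c(K)$ of the corresponding open book has
non-zero image in Floer homology with $\Z/2\Z$ coefficients. It
suffices to show that the identity and these twists are good, and that
a product of good classes is good.

For any page with trivial monodromy, the same circles describe both
handlebodies, so the class of the marked splitting is non-zero modulo
two by Example~\ref{ex:Trivial}. In particular the identity is good. If
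$d\subset F$ is a non-separating curve, cut $F$ along an arc meeting
$d$ once, obtaining a surface $F_0$. The open book given by the
right-handed twist about $d$ arises from $(F_0,\mathrm{Id})$ by a
positive plumbing along $d\cap F_0$. So this twist is good, by
Propositions~\ref{prop:Plumbing} and~\ref{prop:Compare}.

Finally, let $\phi$ and $\psi$ be good, and work modulo two. Let
$\Sigma=F\cup\oF$ be the double of $F$, and let $G$ be a rose with
regular neighborhood $F$. Choose three bases $\{a_i\}$, $\{c_i\}$,
$\{b_i\}$ of cocores of its bands, tilted so that the circles
$$\alpha_i=a_i\cup\overline{\psi\phi(a_i)},\qquad
\gamma_i=c_i\cup\overline{\psi(c_i)},\qquad
\beta_i=b_i\cup\overline{b_i}$$
satisfy $\alphas\prec\gammas\prec\betas$. Here a bar denotes the copy
of an arc in $\oF$. The pairs $(\alphas,\betas)$, $(\gammas,\betas)$
and $(\alphas,\gammas)$ describe marked splittings for the monodromies
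$\psi\phi$, $\psi$ and $\phi$ respectively; for the last, apply
$\psi^{-1}$ to $\oF$. By Proposition~\ref{prop:Compare}, the classes
$[\x_{\gamma\beta}]$ and $[\x_{\alpha\gamma}]$ are non-zero. By~(F-4),
there is therefore a cycle $\theta\in\CFa(\betas,\gammas)$ with
$\langle\theta,\x_{\gamma\beta}\rangle=1$. According
to~\eqref{eq:Right}, the chain map $f(\,\cdot\otimes\theta)$ sends
$\x_{\alpha\beta}$ to $\x_{\alpha\gamma}$. Hence
$[\x_{\alpha\beta}]\neq0$, and $\psi\phi$ is good.
\qed

\end{document}
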